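\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{conj}[dfn]{Conjecture}
\newtheorem{claim}[dfn]{Claim}
\newtheorem{prob}[dfn]{Problem}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\bf\Large The upper bound theorem for flag spheres\\ with many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simplicial complex is flag if its faces are the cliques of a graph. The flag upper bound conjecture says that, among flag spheres with $n$ vertices, all face numbers are maximized by the balanced join of $m$ cycles in dimension $2m-1$, and by the suspension of such a join in dimension $2m$. Adamaszek and Hladk\'y proved the odd-dimensional case for large $n$. The even-dimensional case was open in every dimension above four, even for large $n$.

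We prove the conjecture in both parities for $n\ge m^{C}$, where $C$ is an absolute constant, and we find all extremal spheres. The bounds hold for each entry of the $\gamma$-vector. They follow from a stronger fact: if one entry $\gamma_i$ with $i\ge2$ is close to its maximum, then the whole $\gamma$-vector is exactly the clique vector of an $m$-partite graph.
\end{abstract}

\section{Introduction}
For a finite simplicial complex $\Delta$, let $v(\Delta)$ be its number of vertices and let $f_k(\Delta)$ be its number of faces with $k+1$ vertices. The link of a face $\sigma$ is
\[
\lk\sigma=\{\tau\in\Delta:\tau\cap\sigma=\emptyset \text{ and } \tau\cup\sigma\in\Delta\}.
\]
We write $\Delta*\Delta'$ for the join of two complexes, and $\Sigma\Delta$ for the suspension of $\Delta$, which is its join with two isolated points. Fix a field of coefficients. A pure complex of dimension $d-1$ is a homology manifold if the link of each nonempty face $\sigma$ has the homology of a sphere of dimension $d-1-|\sigma|$. It is a homology sphere if this also holds for $\sigma=\emptyset$. The largest possible face numbers of a sphere are given by the Upper Bound Theorem.

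\begin{thm}[McMullen \cite{Mc}, Stanley \cite{St}]
A homology $(d-1)$-sphere with $n$ vertices has at most as many faces of each dimension as the boundary of the cyclic $d$-polytope with $n$ vertices.
\end{thm}

A complex is flag if every clique of its graph is a face. For $d\ge4$ the graph of a cyclic polytope is complete, so these extremal examples are far from flag. This leads to the following question.
\begin{equation}
\text{How many faces of each dimension can an $n$-vertex flag sphere have?}\tag{$\ast$}
\end{equation}

The faces of a pure complex form the iterated shadows of its hypergraph of facets. So $(\ast)$ asks how the sizes of shadows are related under a structural constraint. Such relations are well understood when the constraint is a forbidden clique. Let $k_j(G)$ be the number of $j$-vertex cliques of a graph $G$, and let $t_j(n,m)$ be this number for the balanced complete $m$-partite graph on $n$ vertices. If $G$ has $n$ vertices and no $K_{m+1}$, then $k_j(G)\le t_j(n,m)$ by a theorem of Zykov \cite{Zy}, and Fisher and Ryan \cite{FR} showed that $\big(k_j(G)/\binom mj\big)^{1/j}$ is non-increasing for $1\le j\le m$. Liu and Mubayi \cite{LM} extended the latter result to the shadows of hypergraphs in their work on feasible regions. A flag sphere of dimension $2m-1$ or $2m$ contains many copies of $K_{m+1}$. Nevertheless, its extremal behavior is expected to be governed by $m$-partite graphs.

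\begin{dfn}[Joins of cycles]
Let $m\ge2$.
\begin{enumerate}[label=(\alph*)]
\item For $n\ge4m$, the complex $J(n,m)$ is the join of $m$ cycles that have $n$ vertices in total and whose lengths differ by at most one.
\item For $n\ge 4m+2$, the family $\mathcal{J}(n,m)$ consists of all $n$-vertex joins $S*C_2*\cdots*C_m$, where $S$ is a flag $2$-sphere, $C_2,\dots,C_m$ are cycles of length at least four, and the numbers $v(S)-2,v(C_2),\dots,v(C_m)$ differ by at most one.
\end{enumerate}
\end{dfn}

The members of $\mathcal{J}(n,m)$ are flag $2m$-spheres with the same face numbers, and $\Sigma J(n-2,m)$ is one of them.

\begin{conj}[Flag upper bound conjecture, see \cite{NP,LN,AH,Zh}]\label{conj}
Let $m\ge2$ and let $\Delta$ be a flag homology sphere with $n$ vertices.
\begin{enumerate}[label=(\alph*)]
\item If $\dim\Delta=2m-1$, then $f_k(\Delta)\le f_k(J(n,m))$ for all $k$.
\item If $\dim\Delta=2m$, then $f_k(\Delta)\le f_k(\Sigma J(n-2,m))$ for all $k$.
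\end{enumerate}
\end{conj}

Gal \cite{Ga} proved these inequalities in dimensions three and four. Zheng \cite{Zh} treated all flag $3$-manifolds, including the case of equality, and the edges of flag $5$-manifolds. Adamaszek \cite{Ad} proved the bound on the edges in (a) for fixed $m$ and large $n$. Adamaszek and Hladk\'y \cite{AH} then proved all of (a), for homology manifolds and large $n$, and they raised the even-dimensional case as a conjecture. A recent summary is in \cite[Section 2.2]{DL}. To our knowledge, (b) was not known for any $m\ge3$, even for $k=1$ and large $n$.

Even dimensions present two difficulties. Any flag $2$-sphere can be a factor of an extremal complex, so there is no single structure to aim for. Also, a sphere can be one edge short of the bound without being a join (see Section~\ref{sec:remarks}). We obtain the following.
\begin{itemize}
\item We prove Conjecture~\ref{conj} in every dimension, and determine the cases of equality, once $n$ exceeds a fixed power of $m$ (Theorems~\ref{thm:even} and~\ref{thm:odd}). Smaller values of $n$ are not covered.
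\item We show that the face numbers of all almost extremal flag spheres, whether they are joins or not, are encoded exactly by $m$-partite graphs (Theorem~\ref{thm:near}).
\end{itemize}

\subsection{Upper bounds}
Write $k_j=f_{j-1}(\Delta)$, with $k_0=1$, and let $F_\Delta(x)=\sum_jk_jx^j$. Suppose that $\Delta$ has dimension $d-1$ and is a homology sphere or an odd-dimensional homology manifold. The Dehn--Sommerville relations of Klee \cite{Kl} say that there are unique integers $\gamma_i=\gamma_i(\Delta)$ with
\begin{equation}\label{eq:gamma}
F_\Delta(x)=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_i\,(x+x^2)^i(1+2x)^{d-2i}.
\end{equation}
These numbers form the $\gamma$-vector of Gal \cite{Ga}, and we put $\gamma(\Delta;y)=\sum_i\gamma_iy^i$. We have $\gamma_0=1$ and $\gamma_1=v(\Delta)-2d$. The polynomial $\gamma$ is multiplicative under joins and is unchanged by suspension. It equals $1+(v-4)y$ for a cycle with $v$ vertices and $1+(v-6)y$ for a $2$-sphere with $v$ vertices. Hence $\gamma_i=t_i(\gamma_1,m)$ for $J(n,m)$ and for every member of $\mathcal{J}(n,m)$.

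In the next three theorems $C$ is an absolute constant. The first one is our main result.

\begin{thm}\label{thm:even}
Let $m\ge2$ and let $\Delta$ be a flag homology $2m$-sphere with $n\ge m^C$ vertices. Then
\begin{align*}
\gamma_i(\Delta)&\le t_i(n-4m-2,m)&&\text{for } 2\le i\le m,\\
f_k(\Delta)&\le f_k(\Sigma J(n-2,m))&&\text{for } 1\le k\le 2m.
\end{align*}
Equality holds in any one of these inequalities if and only if $\Delta\in\mathcal{J}(n,m)$.
\end{thm}

The same proof gives the theorem of Adamaszek and Hladk\'y with a polynomial lower bound on $n$, in place of an unspecified function of $m$.

\begin{thm}\label{thm:odd}
Let $m\ge2$ and let $\Delta$ be a flag homology $(2m-1)$-manifold with $n\ge m^C$ vertices. Then $\gamma_i(\Delta)\le t_i(n-4m,m)$ for $2\le i\le m$, and $f_k(\Delta)\le f_k(J(n,m))$ for $1\le k\le 2m-1$. Equality holds in any one of these inequalities if and only if $\Delta\cong J(n,m)$.
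\end{thm}

\subsection{Almost extremal spheres}
Nevo and Petersen \cite{NP} proposed that the $\gamma$-vector of a flag homology sphere should count the cliques of some graph. We prove that this is so near the upper bound.

\begin{thm}\label{thm:near}
Let $m\ge2$ and let $\Delta$ be a flag homology $2m$-sphere or a flag homology $(2m-1)$-manifold with $n\ge m^C$ vertices. Suppose that
\[
\gamma_i(\Delta)\ge\left(1-\frac{1}{m^{C}n}\right)t_i(\gamma_1(\Delta),m)
\]
for some $2\le i\le m$. Then there is an $m$-partite graph $\Gamma$ such that $\gamma_j(\Delta)=k_j(\Gamma)$ for all $0\le j\le m$.
\end{thm}

In particular, these $\gamma$-vectors satisfy the Fisher--Ryan inequalities.

Two steps of our proof parallel arguments of Liu and Mubayi \cite{LM}. One compares consecutive shadows by adding up the sizes of links over a clique. The other weighs the bad pairs of an almost multipartite shadow against its missing pairs. In our setting the role of a forbidden clique is played by the shadow inequality $k_{m+1}\le(m+2)k_m$, and the form of the first argument that we need is due to Moon and Moser \cite{MM}. Stability with respect to the Tur\'an graph was first applied to flag manifolds by Adamaszek and Hladk\'y \cite{AH3,AH}, and Zheng \cite{Zh} counted vertices through the links of complementary parts of a facet. The main new ingredient is an exact formula for the $\gamma$-polynomial (Theorem~\ref{thm:formula}).

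Section~\ref{sec:general} contains the basic inequalities. In Section~\ref{sec:main} we reduce the three theorems above to two statements about vertex partitions, which are proved in Sections~\ref{sec:partition} and~\ref{sec:formula}. Section~\ref{sec:remarks} gives an example and some open problems.

\section{General facts}\label{sec:general}
In this section we collect what is needed about face numbers. A vertex is never considered adjacent to itself. In a flag complex, the link of a face is the flag complex induced on the common neighbors of its vertices.

\subsection{Basic properties}
The next definition lets us handle both parities at once.

\begin{dfn}[Admissible complex]
Let $m\ge2$. A flag complex of dimension $2m$ is admissible if it is a homology sphere or the suspension of a homology $(2m-1)$-manifold.
\end{dfn}

An admissible complex satisfies \eqref{eq:gamma} with $d=2m+1$. The link of each face $\sigma$ with $|\sigma|\ge2$ is a flag homology sphere of dimension $2m-|\sigma|$. We recall that homology spheres of dimension $0$, $1$ and $2$ are pairs of points, cycles and triangulations of the $2$-sphere, respectively.

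\begin{lemma}\label{lem:shadow}
An admissible complex of dimension $2m$ satisfies $k_{m+1}\le(m+2)k_m$.
\end{lemma}
\begin{proof}
First consider a homology $2m$-sphere, where we allow $m=1$, and let $d=2m+1$. Its $h$-vector is defined by $k_j=\sum_{s\le j}\binom{d-s}{j-s}h_s$. It is nonnegative \cite{St} and satisfies $h_s=h_{d-s}$ \cite{Kl}. For $s\le m$ we have
\[
\binom{d-s}{m+1-s}=\frac{m+1}{m+1-s}\binom{d-s}{m-s}\le(m+1)\binom{d-s}{m-s}.
\]
Since $h_{m+1}=h_m\le k_m$, it follows that $k_{m+1}\le(m+1)k_m+h_{m+1}\le(m+2)k_m$.

Now let $\Delta$ be a homology $(2m-1)$-manifold. Each vertex link is a homology $(2m-2)$-sphere, so $k_m(\lk v)\le(m+1)k_{m-1}(\lk v)$. Summing over $v$ gives $k_{m+1}(\Delta)\le mk_m(\Delta)$. Therefore
\[
k_{m+1}(\Sigma\Delta)=k_{m+1}(\Delta)+2k_m(\Delta)\le(m+2)k_m(\Sigma\Delta).\qedhere
\]
\end{proof}

With the substitution
\begin{equation}\label{eq:sub}
y=\frac{x+x^2}{(1+2x)^2},
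\end{equation}
equation \eqref{eq:gamma} reads $F_\Delta(x)=(1+2x)^d\gamma(\Delta;y)$. We need a quantitative form of its inverse.

\begin{lemma}\label{lem:inverse}
If \eqref{eq:gamma} holds and $1\le i\le d/2$, then $\gamma_i=\sum_{j\le i}c_{ij}k_j$, where
\[
c_{ii}=1,\qquad c_{i,i-1}=-(2d-3i+3),\qquad |c_{ij}|\le2(16d)^{i-j}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:sub} we have $1+2x=(1-4y)^{-1/2}$, so $x=\frac12\sum_{s\ge1}\binom{2s}{s}y^s=y+3y^2+\cdots$. Thus $\gamma(\Delta;y)=\sum_jk_jx^j(1-4y)^{d/2}$, and $c_{ij}$ is the coefficient of $y^{i-j}$ in $(x/y)^j(1-4y)^{d/2}$. This gives the first two values. As $\frac12\binom{2s}{s}\le4^{s-1}$, we have $|x/y|\le(1-4|y|)^{-1}$. So on the circle $|y|=1/(16d)$ the function above has modulus at most $(1-\frac1{4d})^{-d}(1+\frac1{4d})^{d/2}<2$, and Cauchy's estimate gives the bound on $c_{ij}$.
\end{proof}

\subsection{Consecutive shadows}
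Let $G$ be a graph with $n$ vertices. For a clique $S$, let $\deg(S)$ be the number of its common neighbors. The average of $\deg(S)$ over all $(j-1)$-cliques is
\[
\rho_j=\frac{jk_j}{k_{j-1}},
\]
and $\rho_1=n$. For $j\ge2$ define $\theta_j$ by $\rho_j=n-(j-1)\theta_j$. Given a clique $T$, let $a(T)$ be the number of vertices that are non-adjacent to at least two vertices of $T$. The following is the Moon--Moser inequality \cite{MM} with its error term retained.

\begin{lemma}\label{lem:MM}
Let $j\ge2$, suppose that $k_j>0$, and let $T$ be a uniformly random $j$-clique. Then
\[
0\le\E\,a(T)\le j(j-1)(\theta_j-\theta_{j+1}).
\]
\end{lemma}
\begin{proof}
Consider the sum $\sum_{v\in T}\deg(T-v)$. A common neighbor of $T$ is counted $j$ times, a vertex that is non-adjacent to exactly one vertex of $T$ is counted once, and no other vertex is counted. Hence
\[
a(T)=n+(j-1)\deg(T)-\sum_{v\in T}\deg(T-v).
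\]
We have $\E\deg(T)=\rho_{j+1}$. Summing over all $(j-1)$-cliques $S$ and using the Cauchy--Schwarz inequality, we also have
\[
\E\sum_{v\in T}\deg(T-v)=\frac1{k_j}\sum_S\deg(S)^2\ge\frac{(jk_j)^2}{k_jk_{j-1}}=j\rho_j.
\]
So $\E\,a(T)\le n+(j-1)\rho_{j+1}-j\rho_j=j(j-1)(\theta_j-\theta_{j+1})$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}
In this section we state two theorems and derive Theorems~\ref{thm:even}, \ref{thm:odd} and~\ref{thm:near} from them.

\begin{dfn}[Good partition]
Let $U_1\cup\cdots\cup U_m$ be a partition of the vertex set of an admissible complex of dimension $2m$. A vertex of $U_j$ is full if it is adjacent to every vertex outside $U_j$. The partition is good if, for every $j$, we have $|U_j|\ge12$ and more than half of the vertices of $U_j$ are full.
\end{dfn}

\begin{thm}\label{thm:partition}
There is an absolute constant $C_0\ge1$ with the following property. Let $m\ge2$ and $\epsilon=m^{-C_0}$, and let $\Delta$ be an admissible complex of dimension $2m$ with $n\ge\epsilon^{-4}$ vertices. If
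\begin{equation}\label{eq:hyp}
\gamma_i(\Delta)\ge\left(1-\frac\epsilon n\right)t_i(n-4m-2,m)
\end{equation}
for some $2\le i\le m$, then $\Delta$ has a good partition.
\end{thm}

\begin{thm}\label{thm:formula}
Let $\Delta$ be an admissible complex of dimension $2m$ that has a good partition. Then there is an $m$-partite graph $\Gamma$ with nonempty parts such that
\[
\gamma(\Delta;y)=\sum_{j=0}^mk_j(\Gamma)y^j.
\]
If $\Gamma$ is the complete $m$-partite graph on these parts, then $\Delta=S*C_2*\cdots*C_m$ for a flag $2$-sphere $S$ and cycles $C_2,\dots,C_m$, and the parts of $\Gamma$ have sizes $v(S)-6,v(C_2)-4,\dots,v(C_m)-4$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:even}, \ref{thm:odd} and~\ref{thm:near}]
Let $C=4C_0$. If $\Delta$ has dimension $2m-1$, then $\Sigma\Delta$ is admissible, has $n+2$ vertices, and has the same $\gamma$-vector as $\Delta$. Since $m^{-C}/n\le\epsilon/(n+2)$, Theorem~\ref{thm:near} follows in both parities from Theorems~\ref{thm:partition} and~\ref{thm:formula}.

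Next let $\Delta$ be admissible with $n\ge m^C$ vertices, and suppose that $\gamma_i\ge t_i(\gamma_1,m)$ for some $2\le i\le m$. The two theorems give an $m$-partite graph $\Gamma$ with $\gamma_1$ vertices, nonempty parts and $k_i(\Gamma)=\gamma_i$. Adding a missing pair between two parts strictly increases $k_i$. In a complete $m$-partite graph with nonempty parts, so does moving a vertex to a part that is smaller by at least two. Hence $\Gamma$ is complete $m$-partite and balanced. It follows that $\gamma_i=t_i(\gamma_1,m)$ and $\Delta\in\mathcal{J}(n,m)$. This proves the assertions about $\gamma_i$ in Theorem~\ref{thm:even}.

For a $(2m-1)$-manifold $\Delta$ we apply the previous paragraph to $\Sigma\Delta$. In the case of equality $\Sigma\Delta=S*C_2*\cdots*C_m\in\mathcal{J}(n+2,m)$, and each $C_j$ has length at least five. A suspension vertex is adjacent to all but one of the other vertices, so it lies in $S$, where its link is a cycle of length $v(S)-2$. Its link in $\Sigma\Delta$ is $\Delta$, and therefore $\Delta\cong J(n,m)$.

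Finally, by \eqref{eq:gamma}, each $f_k$ with $1\le k\le d-1$ is a nonnegative linear combination of the $\gamma_i$ in which $\gamma_2$ has a positive coefficient. The numbers $\gamma_0$ and $\gamma_1$ depend only on $n$ and $d$. So the assertions about $f_k$ follow from those about $\gamma_i$.
\end{proof}

\section{Finding a good partition}\label{sec:partition}
This section contains the proof of Theorem~\ref{thm:partition}. Let $\Delta$, $i$ and $\epsilon$ be as in its statement, let $G$ be the graph of $\Delta$, and put
\[
d=2m+1,\qquad N=\frac nm,\qquad Q_j=\binom mjN^j.
\]
We set $k_j=Q_j=0$ for $j<0$, and we write $e_j$ for the $j$-th elementary symmetric polynomial. Note that
\begin{equation}\label{eq:Q}
Q_{j-1}\le\frac{m^2}{n}Q_j\qquad\text{for } j\le m.
\end{equation}

The symbol $\tO(X)$ stands for a real number of absolute value at most $m^cX$, where $c$ is an absolute constant that does not depend on $C_0$. We choose $C_0$ last, large in terms of the finitely many constants $c$ that occur. Since $n^{-1/4}\le\epsilon=m^{-C_0}$, a product of at most $m$ factors of the form $1+\tO(n^{-b})$ with $b\ge1/4$ is again of this form.

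\subsection{A first partition}
\begin{claim}\label{cl:first}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $k_j=(1+\tO(1/n))Q_j$ for $0\le j\le m$.
\item A uniformly random $m$-clique $T$ satisfies $\E\,a(T)=\tO(1)$.
\item $k_i\ge Q_i+(m+2)\binom{m-1}{i-2}N^{i-1}+\tO(\epsilon Q_i/n)$.
\end{enumerate}
\end{claim}
\begin{proof}
Lemma~\ref{lem:shadow} gives $\rho_{m+1}\le(m+1)(m+2)$. So, by Lemma~\ref{lem:MM},
\begin{equation}\label{eq:theta}
\theta_2\ge\theta_3\ge\cdots\ge\theta_{m+1}\ge N-\frac{(m+1)(m+2)}{m}.
\end{equation}
Thus $\rho_s\le(1+\tO(1/n))(m-s+1)N$ for $1\le s\le m$. Since $k_j=\rho_1\cdots\rho_j/j!$, we obtain the upper bound in (a). Together with Lemma~\ref{lem:inverse} and \eqref{eq:Q}, this bound yields
\begin{equation}\label{eq:gi}
\gamma_i=k_i-(2d-3i+3)k_{i-1}+\tO(Q_i/n^2).
\end{equation}

Let $\ell=n-2d$. The parts of the balanced $m$-partite graph on $\ell$ vertices have sizes $\ell/m+\eta_j$, where $|\eta_j|<1$ and $\sum_j\eta_j=0$. So $t_i(\ell,m)=\sum_s\binom{m-s}{i-s}(\ell/m)^{i-s}e_s(\eta)$, with $e_1(\eta)=0$ and $|e_s(\eta)|\le m^s$. Hence
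\begin{equation}\label{eq:ti}
t_i(\ell,m)=\big(1+\tO(n^{-2})\big)\binom mi\Big(\frac\ell m\Big)^i=Q_i-2d\binom{m-1}{i-1}N^{i-1}+\tO(Q_i/n^2).
\end{equation}

By \eqref{eq:hyp}, \eqref{eq:gi} and \eqref{eq:ti} we have $k_i\ge(1+\tO(1/n))Q_i$. On the other hand, the upper bounds on $\rho_3,\dots,\rho_i$ give
\[
k_i\le\big(1+\tO(1/n)\big)\frac{\rho_2}{(m-1)N}\,Q_i.
\]
It follows that $\rho_2\ge(m-1)N+\tO(1)$, that is, $\theta_2\le N+\tO(1)$. Now \eqref{eq:theta} shows that $\theta_s=N+\tO(1)$ for all $2\le s\le m+1$. This proves (a), and (b) follows from Lemma~\ref{lem:MM}.

By (a) we may replace $k_{i-1}$ with $Q_{i-1}$ in \eqref{eq:gi}. Then (c) follows from \eqref{eq:hyp}, \eqref{eq:ti} and the identity
\[
(2d-3i+3)\binom m{i-1}-2d\binom{m-1}{i-1}=(2d-3m)\binom{m-1}{i-2}=(m+2)\binom{m-1}{i-2}.\qedhere
\]
\end{proof}

Given a partition of the vertex set, we call an edge of $G$ inside a part a bad pair, and two non-adjacent vertices in different parts a missing pair.

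\begin{claim}\label{cl:rough}
There is a partition $V_1\cup\cdots\cup V_m$ with $\tO(n)$ bad pairs, $\tO(n)$ missing pairs, and $|V_j|=N+\tO(n^{1/2})$ for all $j$.
\end{claim}
\begin{proof}
Let $T$ be a uniformly random $m$-clique, and let $b(T)=\sum_{v\in T}k_2(\lk(T-v))$. Summing over all $(m-1)$-cliques $S$ and using Lemma~\ref{lem:shadow}, we get
\[
\E\,b(T)=\frac1{k_m}\sum_S\deg(S)\,k_2(\lk S)\le n\binom{m+1}2\frac{k_{m+1}}{k_m}=\tO(n).
\]
Also $\E\deg(T)=\rho_{m+1}=\tO(1)$, and $\E\,a(T)=\tO(1)$ by Claim~\ref{cl:first}(b). So we can fix $T=\{v_1,\dots,v_m\}$ with $\deg(T)+a(T)+b(T)/n=\tO(1)$.

Place a vertex in $V_j$ if $v_j$ is its only non-neighbor in $T$, and place the remaining $\deg(T)+a(T)$ vertices in $V_1$. The vertices placed in $V_j$ by the first rule lie in $\lk(T-v_j)$. Hence the number of bad pairs is at most $b(T)+n(\deg(T)+a(T))=\tO(n)$.

Let $B$ and $M$ be the sets of bad and missing pairs. Then
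\[
k_2=Q_2-\frac12\sum_j(|V_j|-N)^2-|M|+|B|.
\]
Since $k_2=Q_2+\tO(n)$ by Claim~\ref{cl:first}(a), the other two assertions follow.
\end{proof}

\subsection{Bad pairs and missing pairs}
Fix the partition from Claim~\ref{cl:rough}. Let $Z$ be the set of vertices that lie in at least $n^{3/4}$ pairs that are bad or missing, and let $W_j=V_j\setminus Z$. Then
\[
|Z|=\tO(n^{1/4})\qquad\text{and}\qquad|W_j|=\big(1+\tO(n^{-1/2})\big)N.
\]
From now on $B$ and $M$ denote the sets of bad and missing pairs that avoid $Z$. A set is transversal if it avoids $Z$ and has at most one vertex in each $W_j$. For $z\in Z$ let $\alpha_j(z)$ be the proportion of vertices of $W_j$ that are adjacent to $z$, and let
\[
\alpha(z)=(\alpha_1(z),\dots,\alpha_m(z)),\qquad\pi(z)=\prod_{j=1}^m\alpha_j(z).
\]
We first use the shadow inequality to limit the bad pairs.

\begin{claim}\label{cl:budget}
$\displaystyle\frac{|B|}N+\sum_{z\in Z}\pi(z)\le m+2+\tO(n^{-1/4})$.
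\end{claim}
\begin{proof}
Let $uv\in B$ lie in $W_j$, and choose a vertex uniformly and independently from each $W_s$ with $s\ne j$. With probability $\tO(n^{-1/4})$ some chosen vertex forms a missing pair with $u$ or $v$, and with probability $\tO(1/n)$ two chosen vertices form a missing pair. In all other cases we obtain an $(m+1)$-clique whose only bad pair is $uv$. So $uv$ gives $(1+\tO(n^{-1/4}))N^{m-1}$ such cliques.

Similarly, each $z\in Z$ forms a clique with $(\pi(z)+\tO(n^{-1/2}))N^m$ transversal $m$-sets. All these cliques are distinct. As $|B|=\tO(n)$ and $|Z|=\tO(n^{1/4})$, we obtain
\[
k_{m+1}\ge\Big(\frac{|B|}N+\sum_{z\in Z}\pi(z)+\tO(n^{-1/4})\Big)N^m.
\]
By Lemma~\ref{lem:shadow} and Claim~\ref{cl:first}(a), $k_{m+1}\le(m+2+\tO(1/n))N^m$.
\end{proof}

\begin{claim}\label{cl:count}
We have
\begin{multline*}
k_i\le Q_i+\binom{m-1}{i-2}|B|N^{i-2}-\binom{m-2}{i-2}|M|N^{i-2}\\
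+N^{i-1}\sum_{z\in Z}\left(e_{i-1}(\alpha(z))-\binom{m-1}{i-1}\right)+\tO(Q_in^{-5/4}).
\end{multline*}
\end{claim}
\begin{proof}
Call a quantity negligible if it is $\tO(Q_in^{-5/4})$. Let $s\le4$. A given set of $s$ vertices lies in at most $k_{i-s}$ cliques of size $i$, and in at most $2Q_{i-s}$ transversal $i$-sets. Both bounds are $\tO(Q_i/n^s)$.

There are $\tO(n^{7/4})$ ways to choose two intersecting members of $B\cup M$, and $\tO(n^2)$ ways to choose two disjoint ones. So the number of $i$-cliques that contain two members of $B$ is negligible. So is the number of ways to choose a transversal $i$-set together with two members of $M$ inside it. The number of $i$-cliques that contain two vertices of $Z$ is $\tO(|Z|^2Q_i/n^2)$, and the number that contain a vertex of $Z$ and a member of $B$ is $\tO(|Z||B|Q_i/n^3)$. These are negligible too. Three kinds of $i$-cliques remain.

\emph{Transversal cliques.} By Maclaurin's inequality, the number of transversal $i$-sets is at most
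\[
\binom mi\Big(\frac{n-|Z|}m\Big)^i=Q_i-|Z|\binom{m-1}{i-1}N^{i-1}+\tO(|Z|^2Q_i/n^2).
\]
Each member of $M$ lies in $(1+\tO(n^{-1/2}))\binom{m-2}{i-2}N^{i-2}$ of them. By the Bonferroni inequality and the previous paragraph, the number of transversal $i$-sets that are not cliques is at least $\binom{m-2}{i-2}|M|N^{i-2}$, up to a negligible error.

\emph{Cliques that avoid $Z$ and contain exactly one bad pair.} Their number is at most $(1+\tO(n^{-1/2}))\binom{m-1}{i-2}|B|N^{i-2}$.

\emph{Cliques that consist of a vertex $z\in Z$ and a transversal set.} For each $z$ their number is at most $(1+\tO(n^{-1/2}))\,e_{i-1}(\alpha(z))N^{i-1}$.

The error terms in the last two bounds add up to $\tO\big(n^{-1/2}(|B|Q_{i-2}+|Z|Q_{i-1})\big)$, which is negligible. Adding the three bounds proves the claim.
\end{proof}

For $z\in Z$, let $\beta_1(z)\ge\beta_2(z)$ be the two largest of the $m$ numbers $1-\alpha_j(z)$.

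\begin{claim}\label{cl:small}
$\displaystyle\frac{|M|}N+\sum_{z\in Z}\beta_1(z)\beta_2(z)=\tO(\epsilon)$.
\end{claim}
\begin{proof}
Define a multilinear function on $[0,1]^m$ by
\[
\varphi(\alpha)=\binom{m-1}{i-1}+\binom{m-1}{i-2}\prod_{j=1}^m\alpha_j-e_{i-1}(\alpha).
\]
Compare Claim~\ref{cl:first}(c) with Claim~\ref{cl:count}, and eliminate $|B|$ using Claim~\ref{cl:budget}. After dividing by $N^{i-1}$ we obtain
\begin{equation}\label{eq:phi}
\binom{m-2}{i-2}\frac{|M|}N+\sum_{z\in Z}\varphi(\alpha(z))\le\binom{m-2}{i-2}\,\tO(\epsilon).
\end{equation}
Here we used $n^{-1/4}\le\epsilon$ and the fact that $\binom mi$ and $\binom{m-1}{i-2}$ are both at most $m^2\binom{m-2}{i-2}$.

Let $\xi\in\{0,1\}^m$ have $s$ zero coordinates. If $s\le1$, then $\varphi(\xi)=0$. If $s\ge2$, then
\[
\varphi(\xi)=\binom{m-1}{i-1}-\binom{m-s}{i-1}\ge\binom{m-2}{i-2}.
\]
Now let $\xi$ be random, with independent coordinates of means $\alpha_j(z)$. It has at least two zero coordinates with probability at least $\beta_1(z)\beta_2(z)$. By multilinearity,
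\[
\varphi(\alpha(z))=\E\,\varphi(\xi)\ge\binom{m-2}{i-2}\beta_1(z)\beta_2(z),
\]
and the claim follows from \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Extend $W_1,\dots,W_m$ to a partition $U_1\cup\cdots\cup U_m$ by adding each $z\in Z$ to a part $W_j$ with $1-\alpha_j(z)=\beta_1(z)$. The number of missing pairs of this partition is at most
\begin{equation}\label{eq:newmissing}
|M|+|Z|^2+n\sum_{z\in Z}\beta_2(z).
\end{equation}
If $\beta_1(z)\ge1/(2m)$, then $\beta_2(z)\le2m\beta_1(z)\beta_2(z)$. By Claim~\ref{cl:small}, such vertices contribute $\tO(\epsilon)$ to the sum in \eqref{eq:newmissing}. Every other $z\in Z$ has $\pi(z)>1/2$, so by Claim~\ref{cl:budget} there are at most $2(m+3)$ of them. Each of these satisfies $\beta_2(z)\le(\beta_1(z)\beta_2(z))^{1/2}=\tO(\epsilon^{1/2})$.

Therefore \eqref{eq:newmissing} is $\tO(\epsilon^{1/2}n)$, which is less than $N/8$ when $C_0$ is large. Thus fewer than $N/4$ vertices fail to be full. Since $|U_j|\ge|W_j|\ge N/2\ge12$ for every $j$, the partition is good.
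\end{proof}

\section{A formula for the $\gamma$-polynomial}\label{sec:formula}
In this section we prove Theorem~\ref{thm:formula}. Let $U_1\cup\cdots\cup U_m$ be a good partition of an admissible complex $\Delta$, and let $A_j$ be the set of full vertices of $U_j$. Then $|A_j|>|U_j|/2\ge6$.

\begin{claim}\label{cl:edge}
Every $A_j$ contains an edge.
\end{claim}
\begin{proof}
Fix a face $\phi$ with $2m+1$ vertices. It has at least two vertices in every part. Otherwise some $2m$ of its vertices would avoid a part $U_s$, and the link of this set, which has only two vertices, would contain $A_s$.

Choose two vertices of $\phi$ in each part other than $U_j$, and let $L$ be the link of these $2m-2$ vertices. Then $L$ is a flag $2$-sphere that contains $A_j$. Every vertex of $L$ outside $U_j$ is adjacent to all of $A_j$. The graph of $L$ is planar and so contains no $K_{3,3}$. Hence there are at most two such vertices, and $v(L)\le|U_j|+2$.

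Every vertex of $L$ has degree at least four in $L$, because its link in $L$ is a flag cycle. If $A_j$ were independent, then the edges of $L$ meeting $A_j$ would form a planar bipartite graph. This would give $4|A_j|\le2v(L)-4\le2|U_j|$, a contradiction.
\end{proof}

Choose an edge $\sigma_j\subset A_j$ for each $j$. Since their vertices are full, $\sigma=\sigma_1\cup\cdots\cup\sigma_m$ is a face with $2m$ vertices. Its link consists of two non-adjacent vertices $p$ and $q$. Let $X_j=U_j\setminus\{p,q\}$, and for $J\subset[m]=\{1,\dots,m\}$ let
\[
L_J=\lk\Big(\bigcup_{j\notin J}\sigma_j\Big).
\]
Thus $L_{[m]}=\Delta$, and every other $L_J$ is a homology sphere of dimension $2|J|$.

\begin{claim}\label{cl:links}
The complex $L_J$ is induced on $\{p,q\}\cup\bigcup_{j\in J}X_j$.
\end{claim}
\begin{proof}
A vertex of $U_j$ is adjacent to both vertices of $\sigma_s$ for every $s\ne j$. So $U_j$ lies in $L_J$ when $j\in J$. When $j\notin J$, a vertex of $U_j$ lies in $L_J$ exactly if it is also adjacent to both vertices of $\sigma_j$, that is, exactly if it lies in $\lk\sigma=\{p,q\}$.
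\end{proof}

Obtain $Y_j$ from $X_j$ by deleting four full vertices. This is possible because $|A_j|\ge7$, and $Y_j$ is nonempty. Let $\Gamma$ be the $m$-partite graph with parts $Y_1,\dots,Y_m$ whose edges are the edges of $\Delta$ between different parts. For $P\subset[m]$, let $\tau_P$ be the number of faces of $\Delta$ that consist of exactly one vertex from each $X_j$ with $j\in P$. Define $\tau'_P$ in the same way with $Y_j$ in place of $X_j$. The deleted vertices are full, so
\[
\tau_P=\sum_{R\subset P}4^{|P\setminus R|}\tau'_R.
\]
Inverting this relation gives
\begin{equation}\label{eq:tau}
\tau'_I=\sum_{P\subset I}(-4)^{|I\setminus P|}\tau_P\qquad\text{for all } I\subset[m].
\end{equation}

The next claim is the heart of the proof. The Dehn--Sommerville relations bound the degree of a certain polynomial from above, and inclusion--exclusion shows that it has no terms of lower degree.

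\begin{claim}\label{cl:monomial}
For every $I\subset[m]$,
\[
\sum_{J\subset I}(-1)^{|I\setminus J|}\gamma(L_J;y)=\tau'_I\,y^{|I|}.
\]
\end{claim}
\begin{proof}
Denote the left-hand side by $g(y)$. By \eqref{eq:gamma}, the polynomial $\gamma(L_J;y)$ has degree at most $|J|$. So $g$ has degree at most $|I|$.

For a face $T$ of $L_I$, possibly empty, let $P(T)=\{j:T\cap X_j\ne\emptyset\}$. By Claim~\ref{cl:links}, $T$ is a face of $L_J$ if and only if $P(T)\subset J$. Under the substitution \eqref{eq:sub} we have $F_{L_J}(x)=(1+2x)^{2|J|+1}\gamma(L_J;y)$. Therefore
\begin{align*}
(1+2x)^{2|I|+1}g(y)&=\sum_{J\subset I}\big(-(1+2x)^2\big)^{|I\setminus J|}F_{L_J}(x)\\
&=\sum_{T\in L_I}x^{|T|}\sum_{P(T)\subset J\subset I}\big(-(1+2x)^2\big)^{|I\setminus J|}\\
&=\sum_{T\in L_I}x^{|T|}\,(-4x-4x^2)^{|I\setminus P(T)|}.
\end{align*}
Since $|T|\ge|P(T)|$, every term of the last sum is divisible by $x^{|I|}$. A face $T$ contributes to the coefficient of $x^{|I|}$ only if $|T|=|P(T)|$, which means that it avoids $p$ and $q$ and has at most one vertex in each $X_j$. By \eqref{eq:tau}, this coefficient is $\tau'_I$.

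As $y=x+O(x^2)$, it follows that $g(y)=\tau'_Iy^{|I|}+O(y^{|I|+1})$. The degree bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Claim~\ref{cl:monomial} and M\"obius inversion,
\[
\gamma(\Delta;y)=\gamma(L_{[m]};y)=\sum_{I\subset[m]}\tau'_I\,y^{|I|}=\sum_{j=0}^mk_j(\Gamma)y^j.
\]

Suppose now that $\Gamma$ is complete $m$-partite. Then any two vertices in different sets $X_j$ are adjacent. The $2$-sphere $L_{\{j\}}$ has $|X_j|+2$ vertices, and hence $2|X_j|$ triangles. The number of its triangles that contain $p$ or $q$ equals the number of edges between $\{p,q\}$ and $X_j$. So either $X_j$ contains a triangle, or both $p$ and $q$ are adjacent to all of $X_j$. In the second case $X_j$ induces a cycle, namely the link of $p$ in $L_{\{j\}}$.

If two of the sets $X_j$ contained triangles, then these triangles and the edges $\sigma_s$ in the other parts would form a face with $2m+2$ vertices, which is impossible. So we may assume that each $X_j$ with $j\ge2$ induces a cycle $C_j$ whose vertices are adjacent to all vertices outside $X_j$. Then $\Delta=S*C_2*\cdots*C_m$ with $S=L_{\{1\}}$. Finally, $|Y_1|=v(S)-6$ and $|Y_j|=v(C_j)-4$ for $j\ge2$.
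\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We have proved Conjecture~\ref{conj} for $n\ge m^C$, and we made no attempt to optimize $C$. Theorem~\ref{thm:formula} holds for every $n$, so the restriction comes only from the search for a good partition. Some restriction of this kind is inherent in the method, since a join of $m$ pentagons is extremal and its suspension has too few vertices for a good partition.

\begin{prob}
Prove Conjecture~\ref{conj} for all $m$ in the range $n<m^C$. As a first step, does it hold whenever $n\ge Km$ for an absolute constant $K$?
\end{prob}

In even dimensions Theorem~\ref{thm:near} applies to spheres that are not joins. Let $D_1$ and $D_2$ be flag discs whose boundaries are induced cycles $C_1$ and $C_2$ of lengths $c_1,c_2\ge5$. Suppose that they have $a+1$ and $b+1$ interior vertices, respectively. Then
\[
\Delta=(D_1*C_2)\cup(C_1*D_2)
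\]
is the boundary of the ball $D_1*D_2$, and it is a flag $4$-sphere. Counting edges gives
\[
\gamma_2(\Delta)=(c_1+a-4)(c_2+b-4)-ab.
\]
For $a=b=1$ and $c_1=c_2$, this sphere has one edge fewer than the maximum. The complement of its graph is connected, so it is not a join. In this example the pairs missing from $\Gamma$ form a complete bipartite graph, and it is natural to ask what other patterns can occur.

\begin{prob}
Determine exactly which vectors arise as $\gamma$-vectors of flag $2m$-spheres in the range covered by Theorem~\ref{thm:near}.
\end{prob}

Theorem~\ref{thm:odd} covers all manifolds, while Theorem~\ref{thm:even} covers only spheres. For surfaces the distinction is necessary, because the number of edges grows with the genus. In higher even dimensions our proof uses the sphere hypothesis in Lemma~\ref{lem:shadow} and in \eqref{eq:gamma}.

\begin{prob}
For fixed $m\ge2$ and large $n$, determine the maximum number of edges of a flag $2m$-manifold with $n$ vertices.
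\end{prob}

\end{document}
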